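\documentclass{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}

\begin{document}

\title{The Stretch Factor of Convex Polyhedra Inscribed in a Sphere Is $\pi/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a convex polyhedron whose vertices lie on a sphere. Its \emph{stretch factor} is the largest ratio, over pairs of vertices, of their distance along the edges of $P$ to their distance in space. Raghavan suggested in 1987 that this ratio is bounded by a constant. The best published bound is $0.999\pi\approx3.138$, and the exact worst case has remained unknown.

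We prove that the worst case is $\pi/\sqrt2\approx2.221$: every inscribed polyhedron has a smaller stretch factor, and some come arbitrarily close. A randomized local routing algorithm attains the same constant. We also show that when the sphere is replaced by a convex surface with radii of curvature between $r$ and $R$, the worst case is $\Theta(\sqrt{R/r})$. The proofs use no computer calculation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a convex polyhedron in $\R^3$. For vertices $p$ and $q$, write $d_P(p,q)$ for the length of a shortest path from $p$ to $q$ along the edges of $P$. The \emph{stretch factor} of $P$ is the maximum of $d_P(p,q)/||pq||$ over distinct vertices. We call $P$ \emph{inscribed} if its vertices lie on a sphere. The convex hull of points on a sphere is the spherical counterpart of the Delaunay triangulation~\cite{brown}.

Flat polyhedra can have arbitrarily large stretch factor. In 1987 Raghavan suggested to Dobkin, Friedman and Supowit~\cite{dfs} that inscribed ones cannot. Bose, Pratt and Smid~\cite{bps} confirmed this with the bound $\frac{3\pi}{2}(1+\frac\pi2)\approx12.115$. Bose, Carmi, Damian, De Carufel, Hill, Maheshwari, Liu and Smid~\cite{eight} lowered the bound to $0.999\pi$. They unfold a strip of faces into the plane, apply Xia's bound of $1.998$ for chains of disks~\cite{xia}, and lose a factor $\pi/2$ in passing from an arc to its chord. Mo, Cheng and Ding~\cite{mcd} recently improved Xia's constant to $1.5949$ by a computer-assisted proof, and their constant in the same argument would give about $2.505$. That route has little more to offer, since the planar constant is at least $1.5932$, as shown by Xia and Zhang~\cite{xz}. Their example, shrunk and projected onto the sphere, also gives the best previous lower bound that we know for inscribed polyhedra.

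In this paper we close the gap. The upper bound needs only the two endpoints to be on the sphere.

\begin{theorem}\label{thm:main}
Let $P$ be a convex polyhedron contained in a ball. Let $p$ and $q$ be vertices of $P$ on the boundary of the ball, and let $\alpha\in(0,\pi]$ be the angle that they subtend at the center. Then
\[
d_P(p,q)<\Big(\frac{\pi}{\sqrt2}-0.19\cos\frac\alpha2\Big)\,||pq||.
\]
For every $\varepsilon>0$ there is an inscribed simplicial polyhedron with stretch factor greater than $\pi/\sqrt2-\varepsilon$. Hence the supremum of the stretch factors of inscribed polyhedra is $\pi/\sqrt2$.
\end{theorem}

We make no assumption of general position, and we add no diagonals to the faces. The path can also be found without a map of $P$. A routing algorithm is \emph{local} if each step depends only on the sphere, the current vertex, its neighbors, and a header that holds the source, the destination and $O(1)$ further real numbers.

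\begin{corollary}\label{cor:routing}
There is a randomized local routing algorithm on inscribed polyhedra whose route from $p$ to $q$ has expected length less than $\frac{\pi}{\sqrt2}||pq||$. No algorithm, local or not, guarantees a smaller constant.
\end{corollary}

Our plan resembles that of Xia's proof~\cite{xia}: replace the graph by a chain of empty disks, and use a potential function to amortize the cost of the path along the chain. On the sphere the disks become caps. We depart from~\cite{xia} in the choice of the chain. Its centers run along a circular arc from $p$ to $q$, as they run along a segment in the direct path of~\cite{dfs}, and the arc is random. One potential is carried along each chain and a second is carried across the family of chains. Paths of this kind have been averaged before, for Poisson points by Baccelli, Tchoumatchenko and Zuyev~\cite{btz} and over rigid motions by Edelsbrunner and Nikitenko~\cite{en}. Following the optimal vertex while a random objective moves is also the idea of the shadow vertex method~\cite{borgwardt,dh}, where one counts edges. Here the endpoints are fixed, the polyhedron is arbitrary, and we measure length.

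The method does not depend on unfolding, so it applies to other surfaces. Bose et al.~\cite{eight} showed that the stretch factor can be unbounded when the vertices are merely close to a sphere, and they recovered a bound by assuming that no face has a small angle. We show that a condition on curvature is enough. Let $B(c,r)$ be the closed ball with center $c$ and radius $r$. Call a convex body $K$ \emph{$(r,R)$-round} if for each boundary point $z$ there is a unit vector $n$ with
\[
B(z-rn,r)\subseteq K\subseteq B(z-Rn,R).
\]
By Blaschke's rolling theorem~\cite{blaschke}, this holds when the boundary is $C^2$ with all principal radii of curvature in $[r,R]$.

\begin{theorem}\label{thm:round}
There is an absolute constant $C$ such that every convex polyhedron with its vertices on the boundary of an $(r,R)$-round body has stretch factor at most $C\sqrt{R/r}$. For all $R\ge r>0$, some such polyhedron has stretch factor at least $\frac12\sqrt{R/r}$.
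\end{theorem}

Section~\ref{sec:prelim} defines the chains. Section~\ref{sec:overview} introduces the potentials and reduces Theorem~\ref{thm:main} to four lemmas. The first is proved on the spot, and the other three in Sections~\ref{sec:amortize}--\ref{sec:lower}. Section~\ref{sec:round} proves Theorem~\ref{thm:round}, and Section~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We identify points with vectors and write $||pq||=|p-q|$. The subscripts $t$ and $\varphi$ denote partial derivatives. In Sections~\ref{sec:prelim}--\ref{sec:estimate}, the polyhedron $P$ lies in the unit ball, and $p,q$ are distinct vertices on the unit sphere $\Sp$.

\begin{definition}\label{def:cells}
For $x\in\Sp$ let $h(x)=\max_{z\in P}x\cdot z$. The \emph{empty cap} with center $x$ is the part of the ball cut off by the supporting plane $\{z:x\cdot z=h(x)\}$. Its \emph{height} is
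\[
u(x)=1-h(x)\ge0.
\]
The \emph{cell} of a vertex $v$ is $\{x\in\Sp:x\cdot v=h(x)\}$. For inscribed $P$ these are the spherical Voronoi cells. The cells of $v$ and $v'$ share an arc of positive length exactly when $vv'$ is an edge of $P$. This arc is the \emph{border} of the edge, and it lies on the great circle orthogonal to $v'-v$. The endpoints of borders are called \emph{corners}.
\end{definition}

Since $p\cdot v<1$ for every vertex $v\ne p$, the point $p$ is interior to its own cell. The same holds for $q$.

\begin{definition}\label{def:chain}
A smooth curve on $\Sp$ is \emph{generic} if it avoids the corners and meets the borders finitely often and transversally. The empty caps centered at the crossing points form the \emph{chain} of the curve. The base of each cap contains the edge whose border is crossed. These edges, taken in order, form a walk on $P$, and the length of this walk is the \emph{cost} of the chain.
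\end{definition}

A generic curve from $p$ to $q$ therefore has cost at least $d_P(p,q)$. We use the following curves.

\begin{definition}\label{def:pencil}
Put $\kappa=\cos(\alpha/2)$ and $s=\sin(\alpha/2)$, so that $||pq||=2s$. Choose coordinates with $p=(\kappa,0,-s)$ and $q=(\kappa,0,s)$. On the strip $\Sigma=\R\times[-\frac\pi2,\frac\pi2]$ define
\[
\Lambda(t,\varphi)=\frac{\cosh t+\kappa\cos\varphi}{s},\qquad
X(t,\varphi)=\Big(\frac{\kappa\cosh t+\cos\varphi}{s},\ \sin\varphi,\ \sinh t\Big),\qquad
x=\frac X\Lambda .
\]
Let $\gamma_\varphi$ be the curve $t\mapsto x(t,\varphi)$. Let $\tau=\Lambda x_t$ and $\nu=\Lambda x_\varphi$.
\end{definition}

The curve $\gamma_0$ is a shortest great-circle arc from $p$ to $q$, and $\gamma_\varphi$ is the circular arc from $p$ to $q$ that makes the angle $\varphi$ with it. The next proposition is a calculation, given in the appendix.

\begin{proposition}\label{prop:frame}
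The map $x$ is a smooth embedding of $\Sigma$ in $\Sp$, and $(x,\tau,\nu)$ is an orthonormal frame. Moreover,
\begin{gather}
\tau_t=-x/\Lambda+\Lambda_\varphi x_\varphi,\qquad
\nu_\varphi=-x/\Lambda+\Lambda_t x_t,\label{eq:frame}\\
1-x\cdot p=se^{t}/\Lambda,\qquad 1-x\cdot q=se^{-t}/\Lambda.\label{eq:ends}
\end{gather}
\end{proposition}

From now on we regard $u$, the cells and the borders as objects on $\Sigma$. Since $h(x)\ge\max\{x\cdot p,x\cdot q\}$, equation~\eqref{eq:ends} gives
\begin{equation}\label{eq:height}
0\le u\le se^{-|t|}/\Lambda .
\end{equation}
Also by~\eqref{eq:ends}, there is a $T$ such that $x$ is interior to the cell of $p$ for $t\le-T$, and to the cell of $q$ for $t\ge T$. For $|t|\ge T$ the upper bound in~\eqref{eq:height} is an equality. The borders thus form finitely many compact smooth arcs in $\Sigma$. By Sard's theorem, almost every line $\varphi=\mathrm{const}$ and almost every segment $t=\mathrm{const}$ is generic.

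\section{An Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

The difficulty with a single chain is that its edges may be nearly perpendicular to the curve. Such edges cost much and make little progress. They do, however, make progress across the curve. We therefore consider all the curves $\gamma_\varphi$ together and keep one account for each direction. We choose $\varphi\in[-\frac\pi2,\frac\pi2]$ with the probability density
\[
w(\varphi)=\tfrac12\cos\varphi ,
\]
and let $L$ be the expected cost of the chain of $\gamma_\varphi$. Then $d_P(p,q)\le L$.

\begin{definition}\label{def:potential}
At a point of $\Sigma$ that is interior to the cell of $v$, the two \emph{potentials} are
\[
\Phi=\tau\cdot v,\qquad \Psi=\nu\cdot v .
\]
They give the position of $v$ relative to the center of the cap, along the curve and across it. Let $i(\varphi)$ be the sum of the jumps of $\Phi$ on the line $\varphi=\mathrm{const}$, as $t$ increases. Let $j(t)$ be the sum of the jumps of $w\Psi$ on the segment $t=\mathrm{const}$, as $\varphi$ increases. Put
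\[
I=\int_{-\pi/2}^{\pi/2}w(\varphi)\,i(\varphi)\,d\varphi,\qquad J=\int_{-\infty}^{\infty}j(t)\,dt .
\]
\end{definition}

The potentials have to do three things. First, their jumps must pay for the edges.

\begin{lemma}\label{lem:pay}
$L\le\sqrt{I(I+J)}$.
\end{lemma}

\begin{proof}
Consider a point on the border of an edge $vv'$. There $v'-v$ is orthogonal to $x$, so there is an angle $\theta\in[0,\frac\pi2]$ with
\[
|\tau\cdot(v'-v)|=||vv'||\cos\theta,\qquad |\nu\cdot(v'-v)|=||vv'||\sin\theta .
\]
The function $x\cdot(v'-v)$ vanishes on the border. Its gradient in the $(t,\varphi)$-plane is $\Lambda^{-1}(\tau\cdot(v'-v),\nu\cdot(v'-v))$. So if $d\sigma$ is arc length along the border in that plane, then $|d\varphi|=\cos\theta\,d\sigma$ and $|dt|=\sin\theta\,d\sigma$.

When we cross from the cell of $v$ to the cell of $v'$, the function $x\cdot(v'-v)$ increases through zero. Hence $\Phi$ jumps by $+||vv'||\cos\theta$ as $t$ increases, and $\Psi$ jumps by $+||vv'||\sin\theta$ as $\varphi$ increases. Let $\mu$ be the measure equal to $w\,||vv'||\,d\sigma$ on the border of each edge $vv'$. Summing over crossings and integrating over the lines gives
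\[
L=\int\cos\theta\,d\mu,\qquad I=\int\cos^2\theta\,d\mu,\qquad J=\int\sin^2\theta\,d\mu .
\]
The total mass of $\mu$ is $I+J$, and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

Second, the jumps must be balanced by the drift of the potentials inside the cells, so that the number of edges disappears from the bound. The density $w$ is chosen so that the account across the curves never exceeds the account along them.

\begin{lemma}[Proof in Section~\ref{sec:amortize}]\label{lem:amortize}
We have $J\le I$ and
\begin{equation}\label{eq:I}
I=\iint_\Sigma\frac{w(1-u)}{\Lambda}\,dt\,d\varphi+\frac{\kappa}{2s}\iint_\Sigma u\cos2\varphi\,dt\,d\varphi .
\end{equation}
\end{lemma}

Third, the result must be small for every polyhedron. In~\eqref{eq:I}, $P$ enters only through the height $u$, which is confined by~\eqref{eq:height}.

\begin{lemma}[Proof in Section~\ref{sec:estimate}]\label{lem:estimate}
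$I<s(\pi-0.27\kappa)$.
\end{lemma}

The estimates above lose little when $p$ and $q$ are antipodal, the caps are shallow, and all edges that make progress have $\theta$ close to $\pi/4$. The last lemma provides polyhedra of this kind.

\begin{lemma}[Proof in Section~\ref{sec:lower}]\label{lem:lower}
There are simplicial polyhedra $P_n$ inscribed in $\Sp$, each having the two poles $p,q$ as vertices, with $\liminf_{n\to\infty}d_{P_n}(p,q)\ge\sqrt2\,\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the ball to be the unit ball. By Lemmas~\ref{lem:pay}, \ref{lem:amortize} and~\ref{lem:estimate},
\begin{equation}\label{eq:L}
d_P(p,q)\le L\le\sqrt2\,I<2s\Big(\frac{\pi}{\sqrt2}-\frac{0.27}{\sqrt2}\,\kappa\Big).
\end{equation}
Since $||pq||=2s$ and $0.27/\sqrt2>0.19$, this is the upper bound. The lower bound is Lemma~\ref{lem:lower}, because the poles are at distance $2$.
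\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:routing}]
The source draws $\varphi$ with density $w$ and stores it in the header, together with $t=-\infty$. The cell of the current vertex $v$ is defined by the inequalities $x\cdot v\ge x\cdot v'$ for the neighbors $v'$ of $v$. So $v$ can compute the next parameter at which $\gamma_\varphi$ leaves its cell; each neighbor contributes an equation of degree at most two in $e^t$. It updates $t$ and forwards the message to the neighbor whose cell is entered. With probability one, the message follows the walk of the chain until it first reaches $q$. Its expected length is at most $L$, and~\eqref{eq:L} applies. Optimality follows from Lemma~\ref{lem:lower}.
\end{proof}

\section{Proof of Lemma~\ref{lem:amortize}}\label{sec:amortize}

The function $u$ is locally Lipschitz on $\Sigma$. Since equality holds in~\eqref{eq:height} for $|t|\ge T$, both $u$ and its first derivatives are $O(e^{-2|t|})$. The function $\Lambda$ and its derivatives are $O(e^{|t|})$, and $1/\Lambda=O(e^{-|t|})$. All integrals below therefore converge absolutely, and integration by parts in $t$ produces no boundary terms. Double integrals are over $\Sigma$.

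Inside the cell of $v$ we have $u=1-x\cdot v$, so $u_t=-x_t\cdot v$ and $u_\varphi=-x_\varphi\cdot v$. Taking the scalar product of~\eqref{eq:frame} with $v$ gives
\begin{equation}\label{eq:drift}
\Phi_t=-\frac{1-u}{\Lambda}-\Lambda_\varphi u_\varphi,\qquad
\Psi_\varphi=-\frac{1-u}{\Lambda}-\Lambda_tu_t,\qquad
\Psi=-\Lambda u_\varphi .
\end{equation}

We begin with the account along the curves. Fix a generic line $\varphi=\mathrm{const}$. As $t\to-\infty$ we have $v=p$ and $x\to p$. Since $\tau$ is a unit vector orthogonal to $x$, it follows that $\Phi\to0$. The same holds as $t\to+\infty$. The jumps and the drift of $\Phi$ thus add up to zero, and
\[
i(\varphi)=\int_{-\infty}^{\infty}\Big(\frac{1-u}{\Lambda}+\Lambda_\varphi u_\varphi\Big)dt .
\]
Multiply by $w$ and integrate over $\varphi$. The function $w\Lambda_\varphi=-\frac{\kappa}{4s}\sin2\varphi$ vanishes at $\varphi=\pm\frac\pi2$, so
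\[
\iint w\Lambda_\varphi u_\varphi=-\iint(w\Lambda_\varphi)_\varphi\,u=\frac{\kappa}{2s}\iint u\cos2\varphi .
\]
This proves~\eqref{eq:I}.

We turn to the account across the curves. Fix a generic segment $t=\mathrm{const}$. The function $w\Psi$ vanishes at both ends of the segment, so its jumps and its drift also add up to zero. By~\eqref{eq:drift},
\[
j(t)=-\int_{-\pi/2}^{\pi/2}(w\Psi_\varphi+w'\Psi)\,d\varphi
=\int_{-\pi/2}^{\pi/2}\Big(\frac{w(1-u)}{\Lambda}+w\Lambda_tu_t+w'\Lambda u_\varphi\Big)d\varphi .
\]
Integrate over $t$. We treat the second term by parts in $t$ and the third by parts in $\varphi$. Since $w'(\pm\frac\pi2)=\mp\frac12$,
\[
\iint w\Lambda_tu_t=-\iint w\Lambda_{tt}u,\qquad
\iint w'\Lambda u_\varphi=-E-\iint(w''\Lambda+w'\Lambda_\varphi)u,
\]
where
\[
E=\frac12\int_{-\infty}^{\infty}\Big((\Lambda u)(t,\tfrac\pi2)+(\Lambda u)(t,-\tfrac\pi2)\Big)dt\ \ge\ 0 .
\]
Now $w''=-w$ and $\Lambda-\Lambda_{tt}=\frac\kappa s\cos\varphi$. The total coefficient of $u$ in these two terms is therefore
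\[
w(\Lambda-\Lambda_{tt})-w'\Lambda_\varphi=\frac{\kappa}{2s}(\cos^2\varphi-\sin^2\varphi)=\frac{\kappa}{2s}\cos2\varphi .
\]
Comparing with~\eqref{eq:I}, we obtain $J=I-E\le I$. \qed

\section{Proof of Lemma~\ref{lem:estimate}}\label{sec:estimate}

The height $u$ is nonnegative and vanishes only at vertices of $P$. So the first term of~\eqref{eq:I} is strictly less than $\iint w/\Lambda$, which is the expected length of $\gamma_\varphi$. We show that, for $\kappa>0$, this length falls below the length $\pi s$ of a semicircle on $pq$ by more than the second term can add.

For $z\in[0,1]$ let
\[
G(z)=\int_0^\infty\frac{dt}{\cosh t+z}.
\]
This function is convex, because the integrand is convex in $z$. The substitution $y=\tanh(t/2)$ gives $G(\cos\varphi)=\varphi/\sin\varphi$, and in particular $G(0)=\pi/2$. Hence, for $0<\varphi\le\frac\pi2$,
\[
G(\kappa\cos\varphi)\le(1-\kappa)\frac\pi2+\kappa\,\frac{\varphi}{\sin\varphi}.
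\]
Using $\int_0^{\pi/2}\varphi\cot\varphi\,d\varphi=-\int_0^{\pi/2}\ln\sin\varphi\,d\varphi=\frac\pi2\ln2$, we get
\begin{equation}\label{eq:first}
\iint\frac w\Lambda=2s\int_0^{\pi/2}G(\kappa\cos\varphi)\cos\varphi\,d\varphi\le\pi s\big(1-\kappa(1-\ln2)\big).
\end{equation}

In the second term of~\eqref{eq:I}, the range $|\varphi|>\frac\pi4$ contributes at most zero. On the remaining range, \eqref{eq:height} gives $u\le s^2e^{-|t|}/\cosh t$. Since
\[
\int_{-\pi/4}^{\pi/4}\cos2\varphi\,d\varphi=1\qquad\text{and}\qquad\int_{-\infty}^{\infty}\frac{e^{-|t|}}{\cosh t}\,dt=2\ln2,
\]
we have
\begin{equation}\label{eq:second}
\frac{\kappa}{2s}\iint u\cos2\varphi\le\kappa s\ln2 .
\end{equation}
Adding~\eqref{eq:first} and~\eqref{eq:second} yields $I<s\big(\pi-\kappa(\pi(1-\ln2)-\ln2)\big)$. Finally, $\pi(1-\ln2)-\ln2=0.2708\ldots>0.27$. \qed

\section{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

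The polyhedron is a stack of antiprisms, closed by two pyramids. We build it in the complex plane and lift it by stereographic projection. For $n\ge3$ put
\[
\beta=\pi/n,\qquad\delta=\tan\beta,\qquad N=n^2 .
\]
Since $\cosh\delta>\sqrt{1+\delta^2}=1/\cos\beta$, we have
\begin{equation}\label{eq:spacing}
\cosh\delta\cos\beta>1 .
\end{equation}
For each integer $k$ with $|k|\le N$, \emph{level $k$} is the regular $n$-gon with vertices
\[
e^{k\delta}e^{\mathrm{i}(2j+k)\beta},\qquad 0\le j<n .
\]
Let $Z$ consist of all these vertices and the origin. By~\eqref{eq:spacing}, $e^{-\delta}<\cos\beta$, so each level lies strictly inside the next.

Join each vertex to the vertices of the adjacent levels whose arguments differ from its own by $\beta$. Join the origin to all vertices of level $-N$. Together with the sides of the levels, these segments triangulate the convex hull of $Z$. Each triangle is isosceles, with a side of a level as its base.

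\begin{proposition}\label{prop:delaunay}
At each interior edge of this triangulation, the two opposite angles have sum less than $\pi$.
\end{proposition}

\begin{proof}
An edge that is not a side of a level is a leg of both its triangles. The opposite angles are then base angles, and each is less than $\pi/2$.

Now take a side of level $k$ with $|k|<N$. After a rotation and a scaling, its endpoints are $e^{\pm\mathrm{i}\beta}$, and the opposite vertices are the real points $e^{-\delta}$ and $e^\delta$. The two apex angles have sum less than $\pi$ exactly when the tangents of their halves have product less than $1$, that is, when
\[
\sin^2\beta<(\cos\beta-e^{-\delta})(e^\delta-\cos\beta)=2\cosh\delta\cos\beta-\cos^2\beta-1 .
\]
This is~\eqref{eq:spacing}. For $k=-N$ the vertex $e^{-\delta}$ is replaced by $0$, which makes its angle smaller.
\end{proof}

By Delaunay's lemma~\cite{delaunay}, Proposition~\ref{prop:delaunay} implies that the closed circumdisk of each triangle contains no further point of $Z$. Lift $Z$ to $\Sp$ by inverse stereographic projection, so that $0$ goes to the south pole $p$. Add the north pole $q$, and let $P_n$ be the convex hull. Circles lift to plane sections, and lines lift to plane sections through $q$. So the faces of $P_n$ correspond to our triangles and to the triangles that join $q$ to the sides of level $N$ (see~\cite{brown}). In particular, $P_n$ is simplicial, and a path from $p$ to $q$ must use an edge from level $k$ to level $k+1$ for every $k$ with $-N\le k<N$.

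The lifts of $z$ and $z'$ are at distance $2|z-z'|/\sqrt{(1+|z|^2)(1+|z'|^2)}$. Every edge from level $k$ to level $k+1$ therefore has length
\[
\sqrt{\frac{2(\cosh\delta-\cos\beta)}{\cosh(k\delta)\cosh((k+1)\delta)}}\,.
\]
It follows that
\[
d_{P_n}(p,q)\ge\frac{\sqrt{2(\cosh\delta-\cos\beta)}}{\delta}\ \sum_{k=-N}^{N-1}\frac{\delta}{\sqrt{\cosh(k\delta)\cosh((k+1)\delta)}}\,.
\]
As $n\to\infty$ we have $\delta\to0$, $\beta/\delta\to1$ and $N\delta\to\infty$. The first factor tends to $\sqrt2$, and the sum tends to $\int_{-\infty}^\infty dt/\cosh t=\pi$. \qed

\medskip
A small perturbation along the sphere preserves the faces of a simplicial polyhedron. So the lower bound also holds under the assumptions of general position made in~\cite{eight}.

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}

We now let the direction range over all of $\R^3$. For a convex polyhedron $P$ and almost every $\xi\in\R^3$, there is a unique vertex $v(\xi)$ that maximizes $\xi\cdot v$. The regions where $v(\xi)$ is constant are the normal cones. They are separated by planar walls, one for each edge $vv'$, with unit normal $e=(v'-v)/||vv'||$. A generic segment in $\R^3$ again determines a walk on $P$. Fix a vertex $p$ and let
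\[
f(\xi)=\max_{z\in P}\,\xi\cdot(z-p).
\]
This function is convex and nonnegative, and its gradient is $v(\xi)-p$.

The first proposition repeats the argument of Lemma~\ref{lem:pay} inside a box, with the coordinates of $v(\xi)$ as potentials. The second links boxes of geometrically shrinking size, as in the usual proofs of Poincar\'e inequalities. We write $2Q$ for the box $Q$ enlarged by the factor $2$ about its center.

\begin{proposition}\label{prop:box}
Let $Q$ be a rectangular box whose half side lengths $a_1,a_2,a_3$ are all at least $\eta$, and suppose that $f\le M$ on $2Q$. If $\xi,\xi'$ are independent uniform points of $Q$, then the expectation of $d_P(v(\xi),v(\xi'))$ is at most $11M/\eta$.
\end{proposition}

\begin{proof}
Take the axes parallel to the sides of $Q$, and let $|Q|$ be its volume. Let $\mu$ be area on the walls inside $Q$, weighted by the lengths of the corresponding edges. Along a generic line parallel to axis $j$, the potential $\partial f/\partial\xi_j$ increases by $||vv'||\,|e_j|$ at each wall. Since $f$ is convex and $0\le f\le M$ on $2Q$, this potential lies in $[-M/a_j,M/a_j]$ on $Q$. Integrating over the cross-section of $Q$, which has area $|Q|/(2a_j)$, gives
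\[
\int e_j^2\,d\mu\le\frac{|Q|M}{a_j^2},\qquad\text{and hence}\qquad\mu(Q)\le\frac{3|Q|M}{\eta^2}.
\]
By the Cauchy--Schwarz inequality, the walk of a uniformly random chord of $Q$ parallel to axis $j$ has expected length
\[
\frac{2a_j}{|Q|}\int|e_j|\,d\mu\le\frac{2\sqrt3\,M}{\eta}.
\]
Move from $\xi$ to $\xi'$ by changing one coordinate at a time. Each of the three moves is part of such a random chord, and $6\sqrt3<11$.
\end{proof}

\begin{proposition}\label{prop:twoballs}
Let $p,q$ be distinct vertices of $P$, and let $a,b$ be unit vectors such that $P$ lies in both $B(p-Ra,R)$ and $B(q-Rb,R)$. Put $m=(a-b)\cdot(p-q)$. Then $d_P(p,q)\le8500\sqrt{Rm}$.
\end{proposition}

\begin{proof}
The hypothesis says that every $z\in P$ satisfies
\begin{equation}\label{eq:balls}
a\cdot(p-z)\ge\frac{|z-p|^2}{2R},\qquad b\cdot(q-z)\ge\frac{|z-q|^2}{2R}.
\end{equation}
Thus $a$ is interior to the normal cone of $p$. Also $||pq||^2\le Rm$, so $m>0$ and $a\neq b$, and $b\cdot(q-p)\le m$. For any $\zeta\in\R^3$ we have $|\zeta|y-y^2/(2R)\le R|\zeta|^2/2$ for all $y$. Hence~\eqref{eq:balls} gives
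\[
f(a+\zeta)\le\tfrac12R|\zeta|^2,\qquad
f(b+\zeta)\le(b+\zeta)\cdot(q-p)+\tfrac12R|\zeta|^2\le\tfrac32m+R|\zeta|^2 .
\]
The last step uses $|\zeta|\,||pq||\le|\zeta|\sqrt{Rm}\le\frac12(m+R|\zeta|^2)$. By convexity,
\begin{equation}\label{eq:tube}
f\big(a+\lambda(b-a)+\zeta\big)\le2\lambda m+R|\zeta|^2\qquad(0\le\lambda\le1).
\end{equation}

Take the first axis in the direction of $b-a$. For $k\ge1$ let $\lambda_k=2^{-k}$ and $\eta_k=\sqrt{\lambda_km/R}$. Let $Q_k$ be the box with center $a+\lambda_k(b-a)$ and half side lengths
\[
\tfrac12\lambda_k|b-a|+\eta_k,\qquad\eta_k,\qquad\eta_k .
\]
Each point of $2Q_k$ has the form $a+\lambda(b-a)+\zeta$ with $0\le\lambda\le2\lambda_k$ and $|\zeta|^2\le12\eta_k^2$. So $f\le16\lambda_km$ on $2Q_k$, by~\eqref{eq:tube}.

Let $g(\xi)=d_P(p,v(\xi))$, and let $g_k$ be the mean of $g$ over $Q_k$. By the triangle inequality and Proposition~\ref{prop:box}, the mean of $|g-g_k|$ over $Q_k$ is at most
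\[
11\cdot16\lambda_km/\eta_k=176\sqrt{\lambda_kRm}.
\]
The half of $Q_{k+1}$ that faces $b$ is contained in $Q_k$. Since $|Q_k|\le4|Q_{k+1}|$, it occupies at least one eighth of $Q_k$. Comparing both $g_k$ and $g_{k+1}$ with the mean of $g$ over this half, we obtain
\[
|g_k-g_{k+1}|\le(8+2)\cdot176\sqrt{\lambda_kRm}.
\]
For large $k$ the box $Q_k$ lies in the normal cone of $p$, so $g_k=0$. Therefore
\[
g_1\le1760\sqrt{Rm}\sum_{k\ge1}2^{-k/2}<4250\sqrt{Rm}.
\]
Exchanging the roles of $p$ and $q$ leaves $Q_1$ unchanged, so the mean of $d_P(q,v(\xi))$ over $Q_1$ obeys the same bound. Adding the two bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let the vertices of $P$ lie on the boundary of an $(r,R)$-round body $K$. Let $a$ and $b$ be the unit vectors that the definition provides at the vertices $p$ and $q$. The point $q$ is not interior to $B(p-ra,r)$, so $a\cdot(p-q)\le||pq||^2/(2r)$. Likewise $b\cdot(q-p)\le||pq||^2/(2r)$. Hence $m\le||pq||^2/r$, and Proposition~\ref{prop:twoballs} gives the upper bound with $C=8500$.

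If $R<2r$, the claimed lower bound is less than $1$, and any polyhedron inscribed in a sphere of radius $r$ will do. Suppose that $R\ge2r$, and put $\rho=R-r$. Let $K_0$ be the intersection of the two balls of radius $\rho$ centered at $(0,0,\pm(\rho-r))$, and let $K=K_0+B(0,r)$.

We check that $K$ is $(r,R)$-round. A boundary point of $K$ has the form $z_0+rn$, where $n$ is an outer unit normal of $K_0$ at $z_0$. The vector $n$ is a nonnegative combination of the unit normals $n_i$ of those of the two spheres that pass through $z_0$, and the coefficients have sum at least $1$. Each such $n_i$ satisfies $n_i\cdot(z_0-z)\ge|z_0-z|^2/(2\rho)$ for all $z\in K_0$, and hence so does $n$. Thus $K_0\subseteq B(z_0-\rho n,\rho)$, which gives $B(z_0,r)\subseteq K\subseteq B(z_0-\rho n,R)$, as required.

The poles of $K$ are at distance $4r$. Its equator has radius $r+\sqrt{2Rr-3r^2}\ge\sqrt{Rr}$. Let $P$ be the bipyramid spanned by the poles and an equilateral triangle inscribed in the equator. Every path between the poles visits the equator, so it has length at least $2\sqrt{Rr}$. The stretch factor of $P$ is therefore at least $\frac12\sqrt{R/r}$.
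\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that the worst-case stretch factor of inscribed convex polyhedra is $\pi/\sqrt2$. By Theorem~\ref{thm:main}, only nearly antipodal pairs can approach it. For round convex surfaces we have determined the worst case up to a constant factor.

Three questions remain. The first is the worst case for a prescribed angle $\alpha<\pi$; as $\alpha\to0$ this leads back to the planar Delaunay constant, which is still not known exactly. The second is the best constant in Theorem~\ref{thm:round}, where we made no attempt to keep $C$ small. The third is whether a deterministic local algorithm can match the constant of Corollary~\ref{cor:routing}.

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:frame}}

Write $X=(X_1,X_2,X_3)$. Since $\kappa^2+s^2=1$,
\[
\Lambda^2-X_1^2=\cosh^2t-\cos^2\varphi=X_2^2+X_3^2,
\]
so $|x|=1$. For $\kappa=0$, the map $x$ is the Mercator parametrization of a hemisphere. In general, the pair $(\Lambda,X_1)$ is obtained from $(\cosh t,\cos\varphi)$ by a Lorentz boost. So $x$ is the Mercator parametrization followed by a M\"obius transformation of $\Sp$. It is therefore an embedding, and it maps the lines $\varphi=\mathrm{const}$ to circular arcs.

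The derivatives are
\[
X_t=\Big(\frac\kappa s\sinh t,\,0,\,\cosh t\Big),\quad\Lambda_t=\frac{\sinh t}{s},\qquad
X_\varphi=\Big(-\frac{\sin\varphi}{s},\,\cos\varphi,\,0\Big),\quad\Lambda_\varphi=-\frac\kappa s\sin\varphi .
\]
Differentiating $X=\Lambda x$ gives $X_t=\Lambda_tx+\tau$ and $X_\varphi=\Lambda_\varphi x+\nu$, where $\tau$ and $\nu$ are orthogonal to $x$. Hence
\[
|\tau|^2=|X_t|^2-\Lambda_t^2=1,\qquad|\nu|^2=|X_\varphi|^2-\Lambda_\varphi^2=1,\qquad\tau\cdot\nu=X_t\cdot X_\varphi-\Lambda_t\Lambda_\varphi=0 .
\]

We find $\tau_t$ from its components in this frame. We have $\tau_t\cdot\tau=0$ and $\tau_t\cdot x=-\tau\cdot x_t=-1/\Lambda$. Also
\[
\tau_t\cdot\nu=-\tau\cdot\nu_t=-\Lambda^2\,x_t\cdot x_{t\varphi}=-\tfrac12\Lambda^2(\Lambda^{-2})_\varphi=\Lambda_\varphi/\Lambda .
\]
This is the first identity in~\eqref{eq:frame}. The second follows by exchanging $t$ and $\varphi$ in this argument.

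Finally,
\[
\Lambda-X\cdot q=\frac{\cosh t+\kappa\cos\varphi-\kappa^2\cosh t-\kappa\cos\varphi}{s}-s\sinh t=se^{-t},
\]
and in the same way $\Lambda-X\cdot p=se^t$. Dividing by $\Lambda$ gives~\eqref{eq:ends}. \qed

\end{document}
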